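# The domains of discontinuity of complex hyperbolic Kleinian groups in projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cano and Seade determined the equicontinuity region $\mathrm{Eq}(\Gamma)\subset\mathbb P^n_{\mathbb C}$ of a discrete group $\Gamma<PU(1,n)$ and proved that $\Gamma$ acts discontinuously on it. For every non-elementary $\Gamma$ we determine the accumulation set of the orbit of every compact subset of $\mathbb P^n_{\mathbb C}$, and we classify all maximal domains of discontinuity. The region $\mathrm{Eq}(\Gamma)$ is the largest domain except for two explicit families of groups, which have a continuum of maximal domains. This corrects a theorem of Cano, Liu and López. The method applies to non-elementary discrete subgroups of any rank one group, acting through any representation on any flag manifold.

## 1. Introduction

Let $n\ge2$, and let $\Gamma<PU(1,n)$ be discrete and non-elementary, with limit set $\Lambda\subset\partial\mathbb H^n_{\mathbb C}\subset\mathbb P^n=\mathbb P^n_{\mathbb C}$. For $p\in\partial\mathbb H^n_{\mathbb C}$, the complex hyperplane tangent to the sphere at $p$ is $p^\perp$. We use the same symbol for a projective subspace and the corresponding linear subspace.

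A *domain* is a $\Gamma$-invariant open set, not necessarily connected, on which $\Gamma$ acts properly discontinuously. It is *maximal* if no other domain contains it, and *largest* if it contains every domain.

Write $x\sim y$ if there are distinct $\gamma_j\in\Gamma$ and points $x_j\to x$ with $\gamma_jx_j\to y$. This *dynamical relation* is closed and symmetric. The orbit of a compact set accumulates exactly at the points related to some point of that set. Hence an invariant open set is a domain if and only if it contains no pair $x\sim y$, where $x=y$ is allowed [F].

### Previous results

Cano and Seade [CS] proved that
$$\mathrm{Eq}(\Gamma)=\mathbb P^n\setminus\bigcup_{p\in\Lambda}p^\perp,\tag{1}$$
that this set is a domain, and that the orbits of its compact subsets accumulate only on $\Lambda$.

Navarrete [N] had identified the right side of (1) with Kulkarni's region for $n=2$. Cano, Liu and López [CLL, Theorem 0.1] extended this identification to all $n$. They also state that $\mathrm{Eq}(\Gamma)$ is the largest domain for every non-elementary $\Gamma$. We show that this last assertion fails for every $n\ge3$, and we determine exactly when it holds. We neither use nor contest their statement about Kulkarni's region.

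On general flag manifolds, Kapovich, Leeb and Porti [KLP] construct domains by removing "fat" unions of Schubert varieties along the limit set. Stecker [S] proves that for Borel Anosov groups all maximal domains arise in this way, and shows by an example that this fails for other Anosov groups. Infinite subgroups of $PU(1,n)$ are never Borel Anosov in $PGL(n+1,\mathbb C)$ when $n\ge3$.

Most recently, Cano, López-Flores, Seade and Shaw [CLSS1, CLSS2] computed the relation produced by a single divergent sequence on any flag manifold, and gave a sufficient condition for a largest domain to exist. They decide its existence for symmetric powers of Kleinian groups, and for compact twists of Kleinian groups acting on Grassmannians of $\mathbb C^2\otimes\mathbb C^r$. Their examples include strongly irreducible groups with no largest domain.

### New results

Let $Y$ be the compact space of complex projective lines $\ell$ with $p\in\ell\subset p^\perp$ for some $p\in\Lambda$. By (1), the union of these lines is the complement of $\mathrm{Eq}(\Gamma)$.

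**Theorem A.**

1. *The closures of the $\Gamma$-orbits partition $Y$. The quotient space $T$ is homeomorphic to $\mathbb P^{n-2}/H$ for a closed subgroup $H<U(n-1)$. Let $\tau:Y\to T$ be the quotient map. There is a unique continuous involution $\sigma$ of $T$ such that $\tau(\ell')=\sigma\tau(\ell)$ whenever $\ell$ and $\ell'$ meet and have different points of tangency.*

2. *Let $B_t$ be the union of the lines with $\tau(\ell)=t$. The dynamical relation on $\mathbb P^n$ is exactly*
$$(\Lambda\times\mathbb P^n)\ \cup\ (\mathbb P^n\times\Lambda)\ \cup\ \bigcup_{t\in T}B_t\times B_{\sigma t}.$$

3. *Call $U\subset T$ admissible if it is open and $U\cap\sigma U=\emptyset$. For admissible $U$, the set*
$$\Omega_U=\mathbb P^n\setminus\bigcup_{t\notin U}B_t$$
*is a domain. Every domain is contained in one of these.*

We call $\tau(\ell)$ the *type* of $\ell$. Note that $\Omega_\emptyset=\mathrm{Eq}(\Gamma)$. Part 2, applied to points of this set, gives the discontinuity and accumulation statements of [CS].

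Call $\Gamma$ *real* if the points of $\Lambda$ have lifts to $\mathbb C^{1,n}$ whose Hermitian products are all real. The real span $V_{\mathbb R}$ of these lifts has signature $(1,k)$ with $2\le k\le n$, and we say that $\Gamma$ is *real of dimension $k$*. Geometrically, $\Lambda$ spans a totally real subspace $\mathbb H^k_{\mathbb R}$.

Distinct null lines are never orthogonal, so one lift determines the others up to real factors. Thus $V_{\mathbb R}$ is unique up to a complex scalar. Put $W=V_{\mathbb R}^\perp\cong\mathbb C^{n-k}$. Each $\gamma\in\Gamma$ has a unique lift
$$(\gamma_0,\rho(\gamma))\in O^+(1,k)\times U(W),$$
where $O^+$ denotes the subgroup preserving time orientation. Let
$$C=\overline{\{(\det\gamma_0,\rho(\gamma)):\gamma\in\Gamma\}}\subset\{\pm1\}\times U(W).$$

Call $\Gamma$ *exceptional* if one of the following holds.

* **(E2)** $\Gamma$ is real of dimension 2, and some $s\in W$ satisfies $us\ne-\varepsilon s$ for all $(\varepsilon,u)\in C$.
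* **(E3)** $\Gamma$ is real of dimension 3, $\Lambda\ne\partial\mathbb H^3_{\mathbb R}$, and some $s\in W$ satisfies $us\notin\{s,-s\}$ for all $(-1,u)\in C$.

**Theorem B.**

1. *If $\Gamma$ is not exceptional, every point outside $\mathrm{Eq}(\Gamma)$ is related to itself, and $\mathrm{Eq}(\Gamma)$ is the largest domain.*

2. *If $\Gamma$ is exceptional, then $\mathrm{Eq}(\Gamma)$ is not maximal, and there are exactly $2^{\aleph_0}$ maximal domains. With $T^\circ=\{t:\sigma t\neq t\}$, the map $U\mapsto\Omega_U$ is a bijection from the sets satisfying $U=T^\circ\setminus\overline{\sigma U}$ onto the maximal domains.*

3. *In all cases, $\mathrm{Eq}(\Gamma)$ is the intersection of the maximal domains, and every domain with compact quotient is a union of components of $\mathrm{Eq}(\Gamma)$.*

Proposition 5 gives $T$ and $\sigma$ explicitly for all real groups. Here are some examples of exceptional groups.

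* Every non-elementary Fuchsian group in $SO_0(1,2)\subset PU(1,n)$, $n\ge3$, is exceptional. If $n=3$ and the group is twisted by a unitary character $\rho$, it is exceptional exactly when $\rho$ has finite odd order.
* Every discrete subgroup of $SO_0(1,3)\subset PU(1,3)$ whose limit set is neither the whole 2-sphere nor contained in a circle is exceptional. These groups act irreducibly on $\mathbb C^4$.

Theorem A is deduced from Theorem C in Section 4. That theorem treats all rank one groups, all representations and all flag manifolds, with no hypothesis of Zariski density, finite generation or geometric finiteness. It also gives the following.

**Corollary D.** *If $\Gamma<PU(1,n)$ is not real and $2\le d\le n-1$, then $\Gamma$ has a largest domain in $\mathrm{Gr}(d,\mathbb C^{n+1})$, namely*
$$\{S:\ p\not\subset S\text{ and }S\not\subset p^\perp\text{ for all }p\in\Lambda\}.$$

To our knowledge, Theorems A–C and Corollary D are new. The main steps are to determine which limiting data occur among all divergent sequences of the group (Section 3), and to compute the resulting involution (Section 6).

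## 2. A counterexample that can be checked directly

This section is independent of the rest of the paper.

Let $SO_0(1,2)$ act on $\mathbb P^3=\mathbb P(\mathbb C^{1,2}\oplus\mathbb C)$, trivially on the last coordinate. For a spacelike vector $\xi\in\mathbb R^{1,2}$, the plane $\xi^\perp$ contains two null lines. Using the orientation and time orientation, label them $p(\xi),q(\xi)$ continuously and equivariantly. Consider the invariant open set
$$\mathcal O=\{[\xi+i\eta:1]:\ \xi,\eta\in\mathbb R^{1,2},\ \xi\text{ spacelike},\ \eta\notin q(\xi)^\perp\}.$$

To a point of $\mathcal O$ assign the basis $(\xi,\hat q,\hat p)$ of $\mathbb R^{1,2}$ determined by
$$\hat q\in q(\xi),\qquad \hat p\in p(\xi),\qquad \langle\eta,\hat q\rangle=\langle\hat p,\hat q\rangle=1.$$
This map is continuous and equivariant, and $SO_0(1,2)$ acts properly on bases. So $\mathcal O$ is a domain for every discrete $\Gamma<SO_0(1,2)$.

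Now take $[\eta]\in\Lambda$ with $\eta$ real, and choose $\xi$ with $\eta\in p(\xi)$. The point $[\xi+i\eta:1]$ lies in $\mathcal O$ and in the hyperplane $[\eta]^\perp$. By (1), $\mathcal O\not\subset\mathrm{Eq}(\Gamma)$.

## 3. The holonomy group

In Sections 3 and 4, let $G=G_1\times G_c$. Here $G_1$ is a connected simple Lie group of real rank one with finite centre, and $G_c$ is a compact Lie group, possibly trivial.

Write $G=KAN$ with $A=\{a_t\}$, where $a_{-t}\nu a_t\to1$ for $\nu\in N$ as $t\to+\infty$. Let $M$ and $M'$ be the centraliser and normaliser of $A$ in $K$. Then $M$ has index two in $M'$, and $wa_tw^{-1}=a_{-t}$ for $w\in M'\setminus M$.

Let $\infty$ be the base point of the sphere $G/MAN$, and put $o=w\infty$. The group $N$ is transitive on the complement of $\infty$. With $N^-=wNw^{-1}$, the product map $N^-\times M\to G/AN$ is an open embedding.

Let $\Gamma<G$ be discrete and non-elementary. Its limit set $\Lambda\subset G/MAN$ is perfect and minimal.

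**Proposition 1.** *There are a closed subgroup $H<M$, an element $w\in M'\setminus M$, and a closed set $\Sigma=\Gamma\Sigma HAN\subset G$ with the following properties.*

(a) *$\Gamma$ acts minimally on the compact set $\Sigma/AN$. The map $g\mapsto g\infty$ sends $\Sigma$ onto $\Lambda$, and its fibres are the cosets $gHAN$.*

(b) *For all $g,g'\in\Sigma$ there are elements*
$$\gamma_j=g_j\,a_{t_j}\,w\,(g_j')^{-1}\in\Gamma\quad\text{with}\quad g_j\to g,\quad g_j'\to g',\quad t_j\to+\infty.\tag{2}$$

(c) *If $g\in\Sigma$ and $go\in\Lambda$, then $gw^{-1}\in\Sigma$.*

(d) *Every sequence of distinct elements of $\Gamma$ has a subsequence of the form (2) with $g,g'\in\Sigma$.*

(e) *$w^2\in H$ and $wHw^{-1}=H$.*

The proof of (a) is the classical argument for minimal sets in compact group extensions; see [GR] for such sets in the Zariski dense case. The group $H$ is akin to Brin's transitivity group for frame flows and to the control group of [CLL].

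*Proof.* (a) Let $G_\Lambda=\{g:g\infty\in\Lambda\}$. Let $\Sigma$ be the preimage in $G$ of a minimal non-empty closed $\Gamma$-invariant subset of the compact space $G_\Lambda/AN$. It projects onto $\Lambda$, because $\Lambda$ is minimal.

The right action of $M$ on $G/AN$ commutes with $\Gamma$ and is simply transitive on each fibre over the sphere. Hence the sets $\Sigma m$, $m\in M$, cover $G_\Lambda$, and by minimality any two are equal or disjoint. Put $H=\{m\in M:\Sigma m=\Sigma\}$. For every $g\in\Sigma$ we have $H=\{m\in M:gm\in\Sigma\}$. So $H$ is closed and (a) holds.

(b) For $w\in M'\setminus M$, let $S_w$ be the set of pairs $(g,g')\in G\times G$ for which a sequence (2) exists. It is non-empty by the Cartan decomposition and closed by a diagonal argument. It lies in $G_\Lambda\times G_\Lambda$ and is left invariant under $\Gamma\times\Gamma$.

It is also right invariant under $AN\times AN$. Invariance under $A\times A$ is clear. For $\nu\in N$ we have
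$$a_tw=\nu\,a_t\,(a_{-t}\nu^{-1}a_t)\,w=(a_tw\nu w^{-1}a_{-t})\,a_tw\,\nu^{-1}.$$
The bracketed factors tend to $1$, so they can be absorbed into $g_j'$ and $g_j$ respectively.

For $m,m'\in M$, the definition gives
$$(gm,g'm')\in S_w\iff(g,g')\in S_{mwm'^{-1}},\qquad (g,g')\in S_w\iff(g',g)\in S_{w^{-1}}.\tag{3}$$
By the first equivalence we can choose $w$ so that $S_w$ meets $\Sigma\times\Sigma$. Fix this $w$. Since $\Gamma\times\Gamma$ acts minimally on $(\Sigma/AN)^2$, we get $\Sigma\times\Sigma\subset S_w$.

(c) For every sequence (2), with arbitrary limits $g,g'\in G$, and every $m\in M$,
$$\gamma_j\,g'w^{-1}m\,AN\longrightarrow gm\,AN.\tag{4}$$
Indeed, $w(g_j')^{-1}g'w^{-1}m\,AN=\nu_jm_jAN$ with $\nu_j\to1$ in $N^-$ and $m_j\to m$ in $M$. Then (4) follows from $a_{t_j}\nu_ja_{-t_j}\to1$.

Suppose $g\in\Sigma$ and $go\in\Lambda$. Then $gw^{-1}m\in\Sigma$ for some $m\in M$. Apply (4) to a sequence with limits $(g,g)$. This gives $gm\in\Sigma$, so $m\in H$ and $gw^{-1}\in\Sigma$.

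(d) We first show that
$$(g,g')\in S_w\ \text{ and }\ g'\in\Sigma\quad\Longrightarrow\quad g\in\Sigma.\tag{5}$$
After multiplying $g'$ on the right by an element of $N$, we may assume $g'o\in\Lambda$. Then $g'w^{-1}\in\Sigma$ by (c), and (4) gives $g\in\Sigma$.

By the Cartan decomposition, any sequence of distinct elements has a subsequence of the form (2) with limits $g,g'\in G_\Lambda$. Choose $m\in M$ with $g'm\in\Sigma$. Replacing $(g_j,g_j')$ by $(g_jwmw^{-1},g_j'm)$ does not change $\gamma_j$. Now apply (5).

(e) Let $g\in\Sigma$ and $h\in H$. Both $(g,g)$ and $(g,gh^{-1})$ lie in $S_w$. By (3), so do $(gw^{-2},g)$ and $(gwhw^{-1},g)$. By (5), $w^2$ and $whw^{-1}$ lie in $H$, and (e) follows. ∎

## 4. Arbitrary representations and flag manifolds

Let $\mathbf G$ be a connected semisimple Lie group with finite centre, and let $X=\mathbf G/Q$ with $Q$ parabolic. Let $G$ act on $X$ through a continuous homomorphism $G\to\mathbf G$ that is non-trivial on $G_1$.

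The image of $a_t$ is $\exp(tD)$, where $\mathrm{ad}\,D$ is diagonalisable over $\mathbb R$. Let $\mathbf L$ be the centraliser of $D$. Let $\mathbf N$ and $\mathbf N^-$ be the unipotent groups given by the positive and negative eigenspaces of $\mathrm{ad}\,D$, and put $\mathbf P=\mathbf{LN}$. Then $N$ maps into $\mathbf N$, $MA$ maps into $\mathbf L$, and $w$ conjugates $\mathbf N$ to $\mathbf N^-$.

We use the Bruhat decomposition in the following standard form [DKV]. *The fixed set $Z$ of $A$ in $X$ is a finite disjoint union of compact connected $\mathbf L$-orbits, and $X=\bigsqcup_{z\in Z}\mathbf Nz$.*

The group $M'$ preserves $Z$. For $z\in Z$ put
$$B(z)=\Sigma\cdot\overline{\mathbf Nz}.$$
This set is $\Gamma$-invariant and depends only on $Hz$. It is compact, since $\Sigma=(\Sigma\cap K)AN$ and $AN$ preserves $\overline{\mathbf Nz}$.

Adapting the terminology of [KLP], call a closed set $F\subset X$ a *thickening* if it is invariant under $H$ and $\mathbf N$. Call it *fat* if for each $z\in Z$ it contains $z$ or $wz$. The set $\Sigma F$ is compact, and we put $\Omega(F)=X\setminus\Sigma F$. The thickenings used in [KLP] correspond to the finitely many $\mathbf P$-invariant ones.

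**Theorem C.**

1. *The dynamical relation of $\Gamma$ on $X$ is $\bigcup_{z\in Z}B(z)\times B(wz)$.*

2. *If $F$ is a fat thickening, then $\Omega(F)$ is a domain. Every domain is contained in $\Omega(F)$ for some minimal fat thickening $F$. In particular, every maximal domain has this form.*

3. *Every domain with compact quotient is a union of components of $\Omega(F)$ for some $\mathbf P$-invariant fat thickening $F$.*

*Proof.* (1) The local computation for one sequence is that of [CLSS2]; compare [S]. We include it for completeness.

Suppose $x_j\to x$ and $\gamma_jx_j\to y$, with the $\gamma_j$ distinct. By Proposition 1(d), we may assume (2) with $g,g'\in\Sigma$. Write $(g')^{-1}x=uz$ with $u\in\mathbf N$ and $z\in Z$. Then $x\in B(z)$.

The points $wu^{-1}(g_j')^{-1}x_j$ converge to $wz$. The product map $\mathbf{LN}^-\times\mathbf N\to\mathbf G$ is open, so these points can be written as $b_ju_jwz$, with $u_j\in\mathbf N$ and $b_j\to1$ in $\mathbf{LN}^-$. Thus
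$$g_j^{-1}\gamma_jx_j=(a_{t_j}wuw^{-1}a_{-t_j})\,(a_{t_j}b_ja_{-t_j})\,a_{t_j}u_jwz.$$
The two bracketed factors tend to $1$, and $a_{t_j}u_jwz\in\mathbf Nwz$. Hence $y\in g\,\overline{\mathbf Nwz}\subset B(wz)$.

Conversely, take $g,g'\in\Sigma$ and $u,u'\in\mathbf N$, and choose $\gamma_j$ by Proposition 1(b). The points $x_j=g_j'uw^{-1}a_{-t_j}u'wz$ converge to $g'uz$, and
$$\gamma_jx_j=g_j(a_{t_j}wuw^{-1}a_{-t_j})u'wz\longrightarrow gu'wz.$$
So $g'uz\sim gu'wz$. Such pairs are dense in $B(z)\times B(wz)$, and the relation is closed.

(2) If $F$ is fat, then for each $z$ one of $B(z),B(wz)$ lies in $\Sigma F$. By (1), $\Omega(F)$ is a domain.

Given a domain $\Omega$, put
$$F_\Omega=\{x\in X:\ \Sigma\mathbf Nx\cap\Omega=\emptyset\}.$$
Its complement is a union of translates of $\Omega$, so it is closed. It is invariant under $H$ and $\mathbf N$, and $\Omega\subset\Omega(F_\Omega)$. Since $\Omega$ is open, for $z\in Z$ we have
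$$z\notin F_\Omega\iff B(z)\cap\Omega\ne\emptyset.\tag{6}$$
By part 1, $\Omega$ cannot meet both $B(z)$ and $B(wz)$, so $F_\Omega$ is fat. The intersection of a chain of fat thickenings is a fat thickening. By Zorn's lemma, $F_\Omega$ contains a minimal one.

(3) Write $\Omega=\Gamma\Delta$ with $\Delta$ compact. We show that the relatively open set $Z\setminus F_\Omega$ is also closed.

Let $z_j\to z$ with $z_j\in Z\setminus F_\Omega$. For large $j$ we can write $z_j=l_jz$ with $l_j\to1$ in $\mathbf L$. By (6) and $\Gamma$-invariance, $B(z_j)$ meets $\Delta$. So $\Delta$ contains points $g_jl_jy_j$ with $g_j\in\Sigma\cap K$ and $y_j\in\overline{\mathbf Nz}$. Any limit point of these lies in $B(z)\cap\Delta$. Hence $z\notin F_\Omega$.

Therefore $Z\cap F_\Omega$ is a union of components of $Z$, and $F_\Omega=\mathbf N(Z\cap F_\Omega)$ is $\mathbf P$-invariant. The action on $\Omega(F_\Omega)$ is proper, so $\Omega=\Gamma\Delta$ is closed in $\Omega(F_\Omega)$. It is also open, so it is a union of components. ∎

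## 5. Proof of Theorem A

From now on $G=PU(1,n)$ and $\mathbf G=PGL(n+1,\mathbb C)$. The Hermitian form is linear in its first argument. Write
$$\mathbb C^{1,n}=\mathbb Ce_+\oplus E\oplus\mathbb Ce_-,$$
where $e_\pm$ are null, $\langle e_+,e_-\rangle=-1$, and $E=\{e_+,e_-\}^\perp$. Take $a_t=\mathrm{diag}(e^t,I_E,e^{-t})$. Then $\infty=[e_+]$, $o=[e_-]$ and $M\cong U(E)$. The element $w$ swaps $\infty$ and $o$ and preserves $\mathbb P(E)$.

For $X=\mathbb P^n$ we have $Z=\{\infty\}\sqcup\mathbb P(E)\sqcup\{o\}$. The closures of the $\mathbf N$-orbits of $\infty$, of $z\in\mathbb P(E)$, and of $o$ are respectively $\{\infty\}$, the line $\ell_z$ through $\infty$ and $z$, and $\mathbb P^n$.

The map $(\Sigma/AN)\times\mathbb P(E)\to Y$, $(g,z)\mapsto g\ell_z$, is a continuous surjection of compact Hausdorff spaces. By Proposition 1(a), the formula
$$\tau(g\ell_z)=Hz\qquad(g\in\Sigma)$$
defines a continuous surjection $\tau:Y\to T:=\mathbb P(E)/H$. Each fibre is an equivariant image of $\Sigma/AN$, hence a minimal set. So the fibres are exactly the orbit closures. By Proposition 1(e), $\sigma(Hz)=Hwz$ is a continuous involution of $T$.

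Let $Y_p=\mathbb P(p^\perp/p)$ be the set of lines tangent at $p$. For distinct $p,q\in\Lambda$, define $h_{qp}:Y_p\to Y_q$ by sending $\ell$ to the line through $q$ and the point $\ell\cap q^\perp$. This is the unique line of $Y_q$ that meets $\ell$.

Choose $g\in\Sigma$ with $g\infty=p$ and $go=q$. Then
$$h_{qp}(g\ell_z)=gw^{-1}\ell_{wz},\qquad gw^{-1}\in\Sigma,\tag{7}$$
by Proposition 1(c). Thus $\tau\circ h_{qp}=\sigma\circ\tau$. This identity determines $\sigma$, and part 1 is proved.

We have $B(\infty)=\Lambda$, $B(o)=\mathbb P^n$, and $B(z)=B_{Hz}$ for $z\in\mathbb P(E)$. So part 2 is Theorem C(1).

For part 3, let $U$ be admissible. The set $\Omega_U$ is invariant, and it is open because $\tau^{-1}(T\setminus U)$ is compact. It misses $\Lambda$, because $U\ne T$ and every $B_t$ contains $\Lambda$. For each $t$ it misses $B_t$ or $B_{\sigma t}$. By part 2 it is a domain.

Conversely, for a domain $\Omega$ put $U=\{t:B_t\cap\Omega\ne\emptyset\}$. This set is open by (6) and admissible by part 2, and $\Omega\subset\Omega_U$. ∎

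## 6. Computing the involution

Choose $g\in\Sigma$ with $go\in\Lambda$, and replace $(\Gamma,\Sigma)$ by $(g^{-1}\Gamma g,g^{-1}\Sigma)$. We may thus assume that $1\in\Sigma$ and $\infty,o\in\Lambda$. Identify $Y_\infty$ with $\mathbb P(E)$.

Call $u\in U(E)$ *even* if it acts on $\mathbb P(E)$ as an element of $H$, and *odd* if it acts as an element of $wH$. An element may be both. Both conditions are closed, and parities add under multiplication.

Use elements of $\Sigma$ to identify each $Y_p$ with $\mathbb P(E)$. Then elements of $\Gamma$ act between these spaces by elements of $H$, and by (7) the maps $h_{qp}$ act by elements of $wH$. This gives the following rule.

> **Parity rule.** A composite $Y_\infty\to Y_\infty$ of elements of $\Gamma$ and of $j$ maps $h_{qp}$ has the parity of $j$.

Each $q\in\Lambda^*:=\Lambda\setminus\{\infty\}$ has a unique lift
$$\hat q=e_-+\zeta(q)+\alpha(q)e_+,\qquad \zeta(q)\in E,\quad\alpha(q)\in\mathbb C.$$
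For $q,r\in\Lambda^*$ put $\delta=\zeta(q)-\zeta(r)$ and $\beta=\langle\hat q,\hat r\rangle$. If $q\ne r$ then $\beta\ne0$, and we put $\lambda(q,r)=-\bar\beta/\beta$. This number encodes Cartan's angular invariant of $(\infty,q,r)$.

**Lemma 2.** *For distinct $q,r\in\Lambda^*$, the map*
$$R_{qr}(x)=x+\beta^{-1}\langle x,\delta\rangle\,\delta$$
*is an odd element of $U(E)$. It is the identity on $\delta^\perp$ and multiplies $\delta$ by $\lambda(q,r)$.*

*Proof.* Follow the line $\ell_{[x]}$ through $h_{\infty r}h_{rq}h_{q\infty}$. With $c=\langle x,\delta\rangle/\beta$, the three successive intersection points are represented by
$$x_1=x+\langle x,\zeta(q)\rangle e_+\in q^\perp,\qquad x_2=x_1+c\hat q\in r^\perp,\qquad x_3=x_2-c\hat r\in\infty^\perp.$$
Modulo $e_+$ we have $x_3=R_{qr}(x)$.

Also $|\delta|^2=\langle\hat q-\hat r,\hat q-\hat r\rangle=-\beta-\bar\beta$. So $R_{qr}$ multiplies $\delta$ by $1+|\delta|^2/\beta=\lambda(q,r)$, which has modulus one. Thus $R_{qr}$ is unitary, and it is odd by the parity rule. ∎

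**Lemma 3.** *A real polynomial in the coordinates $(\zeta,\alpha)$ of $j$ points that vanishes on a non-empty open subset of $(\Lambda^*)^j$ vanishes on all of $(\Lambda^*)^j$.*

*Proof.* Treating one point at a time, we may assume $j=1$. Embed $\mathbb P^n$ in the real projective space of Hermitian matrices by $[v]\mapsto[vv^*]$. The induced real Zariski topology is Noetherian and $G$-invariant. The real coordinates of $(\zeta,\alpha)$ are ratios of linear forms in $vv^*$, with denominator $|\langle v,e_+\rangle|^2$. So it suffices to show that every non-empty open $O\subset\Lambda$ is Zariski dense in $\Lambda$.

Attracting points of loxodromic elements are dense in $\Lambda$. Choose a loxodromic $\gamma\in\Gamma$ with attracting point in $O$. After shrinking $O$ and replacing $\gamma$ by a power, we have $\gamma O\subset O$.

Let $\mathcal V$ be the Zariski closure of $O$. The chain $\mathcal V\supset\gamma\mathcal V\supset\cdots$ stabilises, so $\gamma\mathcal V=\mathcal V$. Hence $\mathcal V$ contains $\bigcup_i\gamma^{-i}O$, which contains all of $\Lambda$ except the repelling point. Since $\Lambda$ is perfect, $\mathcal V\supset\Lambda$. ∎

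**Proposition 4.** *If $\Gamma$ is not real, then the identity of $E$ is odd. In particular $\sigma=\mathrm{id}$.*

*Proof.* Suppose first that $\lambda$ takes infinitely many values. Then it takes a value of infinite order, or values of arbitrarily large finite order. The odd powers of a value $\lambda$ form a coset of the group generated by $\lambda^2$. Hence odd powers of values of $\lambda$ come arbitrarily close to $1$. By Lemma 2, the corresponding powers of the maps $R_{qr}$ are odd and come arbitrarily close to $I$. So $I$ is odd.

Suppose now that $\lambda$ takes finitely many values. Being continuous, it equals some constant $\lambda_0$ on a non-empty open set of pairs. Lemma 3, applied to $\bar\beta+\lambda_0\beta$, gives $\lambda\equiv\lambda_0$. Exchanging $q$ and $r$ conjugates $\lambda$, so $\lambda_0=\pm1$.

If $\lambda_0=-1$, all products $\langle\hat q,\hat r\rangle$ are real. Since also $\langle\hat q,e_+\rangle=-1$, the group $\Gamma$ would be real. So $\lambda_0=1$, and $R_{qr}=I$ is odd. ∎

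Now let $\Gamma$ be real of dimension $k$. Scale $V_{\mathbb R}$ so that it contains $e_+$. It then contains every $\hat q$, including $e_-$. Put $E_{\mathbb R}=E\cap V_{\mathbb R}$. This space has dimension $k-1$ and is spanned by the vectors $\zeta(q)$. We have $E=(E_{\mathbb R}\otimes\mathbb C)\oplus W$. Define
$$H_1=\{(m,u)\in O(E_{\mathbb R})\times U(W):(\det m,u)\in C\}.$$

For $p\in\Lambda$ with future-pointing lift $\tilde p\in V_{\mathbb R}$, let $E_p$ be the Euclidean space $(p^\perp\cap V_{\mathbb R})/\mathbb R\tilde p$. Then $Y_p=\mathbb P((E_p\otimes\mathbb C)\oplus W)$ and $E_\infty=E_{\mathbb R}$.

Fix an orientation of $V_{\mathbb R}$. Call a basis $(f_i)$ of $E_p$ positive if $(\tilde p,f_1,\dots,f_{k-1},v)$ is positive whenever $v\in V_{\mathbb R}$ and $\langle\tilde p,v\rangle<0$.

**Proposition 5.** *If $\Gamma$ is real, then $T=\mathbb P(E)/H_1$, and $\sigma$ is induced by any reflection of $E_{\mathbb R}$, extended by $I_W$. On $Y_p$, the map $\tau$ is induced by any orientation-preserving isometry $E_p\to E_{\mathbb R}$, extended by $I_W$.*

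*Proof.* *Step 1: rotations are even and reflections are odd.* Here $\lambda\equiv-1$, and $R_{qr}$ is the reflection of $E_{\mathbb R}$ along $\delta\ne0$, extended by $I_W$. Let $J$ be the closed group of even elements of $SO(E_{\mathbb R})\times\{I_W\}$, with Lie algebra $\mathfrak j\subset\mathfrak{so}(E_{\mathbb R})=\bigwedge^2E_{\mathbb R}$.

Let $(q,r)$ and $(q',r')$ lie in a sufficiently small neighbourhood of a fixed pair of distinct points of $\Lambda^*$. Then $R_{qr}R_{q'r'}\in J$ is close to $I$, so its logarithm lies in $\mathfrak j$. This logarithm is a multiple of $\delta\wedge\delta'$, and it is non-zero if $\delta\wedge\delta'\ne0$.

Thus $\delta\wedge\delta'\in\mathfrak j$ on a non-empty open subset of $(\Lambda^*)^4$. By Lemma 3 this holds everywhere. Taking $r=r'=o$ gives $\mathfrak j=\mathfrak{so}(E_{\mathbb R})$. So all rotations are even. Since one reflection is odd, all reflections are odd.

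*Step 2: $H_1$ consists of even elements.* The map $h_{qp}$ is induced by $I_W$ and the isometry
$$E_p\cong p^\perp\cap q^\perp\cap V_{\mathbb R}\cong E_q.$$
This isometry reverses orientation, because $(\tilde p,f_1,\dots,f_{k-1},\tilde q)$ and $(\tilde q,f_1,\dots,f_{k-1},\tilde p)$ have opposite orientations. An element $\gamma\in\Gamma$ acts by $\rho(\gamma)$ on $W$ and by an isometry $E_p\to E_{\gamma p}$ of sign $\det\gamma_0$.

Choose $q\in\Lambda\setminus\{\infty,\gamma\infty\}$. The composite $h_{\infty q}\,h_{q,\gamma\infty}\,\gamma$ is even by the parity rule. It is induced by a pair $(m,\rho(\gamma))$ with $\det m=\det\gamma_0$. These pairs and the rotations generate a dense subgroup of $H_1$. So every element of $H_1$ is even, and each $H_1$-orbit in $\mathbb P(E)$ lies in an $H$-orbit.

*Step 3: the orbits coincide.* The orientation-preserving isometries $E_p\to E_{\mathbb R}$ give a well-defined continuous map $\tau_1:Y\to\mathbb P(E)/H_1$. It is $\Gamma$-invariant by the description of the action in Step 2. So it is constant on orbit closures, which are the fibres of $\tau$.

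Restricting to $Y_\infty$ shows that each $H$-orbit lies in an $H_1$-orbit. The orbits therefore coincide. Every fibre of $\tau$ meets $Y_\infty$, so $\tau=\tau_1$. ∎

**Corollary 6.** *We have $\sigma\ne\mathrm{id}$ if and only if $\Gamma$ satisfies (E2), or satisfies (E3) with the condition $\Lambda\ne\partial\mathbb H^3_{\mathbb R}$ omitted.*

*Proof.* By Proposition 4 we may assume that $\Gamma$ is real. Let $z=[v+s]$ with $v\in E_{\mathbb R}\otimes\mathbb C$ and $s\in W$. If $\operatorname{Re}v$ and $\operatorname{Im}v$ do not span $E_{\mathbb R}$, some reflection fixes $z$. Hence
$$\sigma(Hz)\ne Hz\quad\Longrightarrow\quad\operatorname{Re}v\text{ and }\operatorname{Im}v\text{ span }E_{\mathbb R}.\tag{8}$$
In particular $\sigma=\mathrm{id}$ if $k\ge4$.

Let $k=2$. By (8) we need only consider $z=[1:s]$. Its type is fixed exactly when $[\varepsilon:us]=[-1:s]$ for some $(\varepsilon,u)\in C$, that is, when $us=-\varepsilon s$. This gives (E2).

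Let $k=3$. Use coordinates $(a,b)$ in the basis $(f_1\pm if_2)/\sqrt2$, where $f_1,f_2$ is an orthonormal basis of $E_{\mathbb R}$. Rotations send $(a,b)$ to $(e^{i\theta}a,e^{-i\theta}b)$, and reflections send it to $(e^{i\theta}b,e^{-i\theta}a)$. The involution $\sigma$ is induced by $[a:b:s]\mapsto[b:a:s]$.

Suppose $us=\pm s$ for some $(-1,u)\in C$. Take the reflection $m(a,b)=\pm(b,a)$ with the same sign. Then $(m,u)\in H_1$ sends $[a:b:s]$ to $[b:a:s]$, so all these types are fixed.

Conversely, suppose that the type of $[2:1:s]$ is fixed. Then $m(2,1)=\mu(1,2)$ and $us=\mu s$ for some $(m,u)\in H_1$ and $|\mu|=1$. Comparing moduli shows that $m$ is a reflection. Then $\mu=e^{i\theta}=e^{-i\theta}$, so $(-1,u)\in C$ and $us=\pm s$. ∎

## 7. Proofs of Theorem B and Corollary D

It remains to decide when different admissible sets give different domains.

**Lemma 7.** *Let $\ell\in Y_p$ have type in $T^\circ$, so that $\Gamma$ is real of dimension $k\in\{2,3\}$.*

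(a) *If $k=2$, or if $k=3$ and $\Lambda\ne\partial\mathbb H^3_{\mathbb R}$, then some point of $\ell$ lies on no other line of $Y$.*

(b) *If $k=3$ and $\Lambda=\partial\mathbb H^3_{\mathbb R}$, then $\ell\subset B_{\sigma\tau(\ell)}$.*

*Proof.* The points of $\ell\setminus\{p\}$ are $x_c=[v+c\tilde p+s]$, $c\in\mathbb C$, for fixed $v\in(p^\perp\cap V_{\mathbb R})\otimes\mathbb C$ and $s\in W$. Each lies on only one line of $Y_p$. By (8) and Proposition 5, $\operatorname{Re}v$ and $\operatorname{Im}v$ span $E_p$.

For $q\in\partial\mathbb H^k_{\mathbb R}$, we have $x_c\in q^\perp$ exactly when $q$ is orthogonal to
$$\Pi_c=\operatorname{span}_{\mathbb R}\{\operatorname{Re}v+(\operatorname{Re}c)\tilde p,\ \operatorname{Im}v+(\operatorname{Im}c)\tilde p\}.$$

If $k=2$, we may rescale $v+s$ and add a multiple of $\tilde p$ so that $v$ is real. Then $\Pi_i=p^\perp\cap V_{\mathbb R}$, which is orthogonal to no null line of $V_{\mathbb R}$ other than $p$. So $x_i$ is the required point.

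If $k=3$, the planes $\Pi_c$ run through all complements of $\mathbb R\tilde p$ in $p^\perp\cap V_{\mathbb R}$. These are exactly the planes $p^\perp\cap q^\perp\cap V_{\mathbb R}$ with $q\in\partial\mathbb H^3_{\mathbb R}\setminus\{p\}$. Such a plane is orthogonal to just two null lines of $V_{\mathbb R}$, namely $p$ and $q$. For (a), choose $c$ so that $q\notin\Lambda$.

In case (b), every $x_c$ lies on a line tangent at a second limit point. By Theorem A(1), that line has type $\sigma\tau(\ell)$. The remaining point $p$ lies in every $B_t$. ∎

**Proof of Theorem B.**

(1) By Corollary 6, either $\sigma=\mathrm{id}$, or $k=3$ and $\Lambda=\partial\mathbb H^3_{\mathbb R}$. In both cases $B_t\subset B_{\sigma t}$ for all $t$, using Lemma 7(b) in the second case. By Theorem A(2), every point of $\bigcup_tB_t=\mathbb P^n\setminus\mathrm{Eq}(\Gamma)$ is related to itself. Such a point lies in no domain.

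(2) By Corollary 6, $T^\circ\ne\emptyset$. Every admissible set lies in $T^\circ$. So Lemma 7(a) gives, for admissible $U$ and $U'$,
$$\Omega_U\subset\Omega_{U'}\iff U\subset U'.$$
With Theorem A(3), this shows that $U\mapsto\Omega_U$ is a bijection from maximal admissible sets to maximal domains.

Let $U$ be admissible. Every admissible set containing $U$ lies in $T^\circ\setminus\overline{\sigma U}$. Conversely, each point of $T^\circ\setminus\overline{\sigma U}$ has an open neighbourhood $O$ disjoint from $\sigma O$ and from $\sigma U$, and then $U\cup O$ is admissible. So $U$ is maximal exactly when $U=T^\circ\setminus\overline{\sigma U}$. Any set satisfying this equation is admissible. The empty set does not satisfy it, so $\mathrm{Eq}(\Gamma)$ is not maximal.

The space $T$ is connected, metrisable and not a point, so it has no isolated points. Choose a non-empty admissible set, and pairwise disjoint non-empty open subsets $O_1,O_2,\dots$ of it. For each $I\subset\mathbb N$, the set
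$$\bigcup_{j\in I}O_j\ \cup\ \bigcup_{j\notin I}\sigma O_j$$
is admissible. By Zorn's lemma it lies in a maximal admissible set. No admissible set contains both $O_j$ and $\sigma O_j$, so different $I$ give different maximal sets. This yields $2^{\aleph_0}$ maximal domains. There are no more, since $\mathbb P^n$ has only $2^{\aleph_0}$ open subsets.

(3) For non-exceptional groups the first assertion follows from part 1. For exceptional groups, every maximal domain $\Omega_U$ contains $\mathrm{Eq}(\Gamma)$. The domain $\Omega_{\sigma U}$ is also maximal, and
$$\Omega_U\cap\Omega_{\sigma U}=\Omega_\emptyset=\mathrm{Eq}(\Gamma).$$

Finally, the non-empty closed $\mathbf P$-invariant subsets of $\mathbb P^n$ are $\{\infty\}$, $\infty^\perp$ and $\mathbb P^n$. Only the last two are fat, and their domains are $\mathrm{Eq}(\Gamma)$ and $\emptyset$. The second assertion now follows from Theorem C(3). ∎

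**Proof of Corollary D.** For $X=\mathrm{Gr}(d,\mathbb C^{n+1})$, the set $Z$ has four components. They consist of the $d$-dimensional subspaces of the forms
$$S',\qquad \mathbb Ce_+\oplus S'\oplus\mathbb Ce_-,\qquad\mathbb Ce_+\oplus S',\qquad S'\oplus\mathbb Ce_-,\qquad\text{with }S'\subset E.$$

By Proposition 4, some element of $wH=Hw$ acts trivially on $\mathbb P(E)$. It fixes the first two components pointwise, so every fat thickening contains them. Their $\mathbf N$-orbits fill out the sets $\{S:e_+\notin S\subset\infty^\perp\}$ and $\{S:e_+\in S\not\subset\infty^\perp\}$. Taking closures, every fat thickening contains
$$F_0=\{S:S\subset\infty^\perp\}\cup\{S:e_+\in S\}.$$

The thickening $F_0$ contains the first three components of $Z$, and $w$ exchanges the last two. So $F_0$ is the smallest fat thickening. By Theorem C(2), $\Omega(F_0)$ is the largest domain. ∎
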